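\documentclass{amsart}
\usepackage[margin=95pt]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathcal C}}
\DeclareMathOperator{\rad}{rad}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title{Perfect $2$-codes and the difference of the Lloyd roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is conjectured that there is no perfect $2$-code over an alphabet whose size $q$ is not a prime power. We show that, for any perfect $2$-code, the difference of the roots of the Lloyd polynomial divides a power of $q$. From this we deduce the conjecture for $q=2^\alpha\ell^\beta p^\gamma$, where $\ell\le 13$ and $p$ are primes, and, over every alphabet, for codes whose cardinality is a power of $q$. We also prove that there are only finitely many perfect $2$-codes for which at most two prime factors of $q$ exceed a given bound. The full conjecture remains open, but we reduce it to the inequality $c\le \rad(abc)^2$ for coprime positive integers with $a+b=c$.
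\end{abstract}
\maketitle

\section{Introduction}

Fix an {\it alphabet} $F$ with $q\ge 2$ elements. The {\it Hamming distance} between two {\it words} of $F^n$ counts the positions in which they disagree. A set $\C\subseteq F^n$ is a {\it perfect $e$-code on $q$ symbols} if each word lies within distance $e$ of exactly one element of $\C$. We always assume that $|\C|\ge 2$, so that $n\ge 2e+1$.

Suppose that $e\ge2$. When $q$ is a prime power, every perfect $e$-code has the parameters of a Golay code or of a binary repetition code, by work of Tiet\"av\"ainen \cite{Tie} and of Zinoviev and Leontiev \cite{ZL}. For other $q$, Reuvers \cite{Reu}, Best \cite{Best} and Hong \cite{Hong} excluded all $e\ge3$. What is left is the conjecture that no perfect $2$-code exists when $q$ is not a prime power. Writing $P(q)$ for the greatest prime factor of $q$, the known cases include the following:
\begin{itemize}
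\item $q=2^\alpha3^\beta$ (Bassalygo, Zinoviev, Leontiev and Feldman \cite{BZLF});
\item several families of $q$ with two prime factors, defined by congruence conditions (Reuvers \cite{Reu});
\item $q\le 200$ with $q\neq 94,166$, and $q\le 600$ with $P(q)\le 11$ (Cazorla Garc\'ia \cite{CG});
\item $P(q)\le 13$ (Bennett \cite[Theorem 4]{Ben}).
\end{itemize}
The closest predecessor of the present paper is \cite{Ben}, whose main result reads as follows.

\begin{thm}[Bennett]\label{thm-Ben}
Only finitely many perfect $2$-codes have $q=2^\alpha p^\beta$ with $p$ prime and $\alpha,\beta\ge1$. Any such code has $\alpha>20$, $\beta\le 2519$, $p>10^{10}$ and $p\equiv 3\pmod 8$.
\end{thm}

We remove the possible exceptions from this statement and, at the same time, allow a third prime factor.

\begin{thm}\label{thm-three}
Let $\ell\le 13$ and $p$ be primes, and let $\alpha,\beta,\gamma$ be nonnegative integers with $q=2^\alpha\ell^\beta p^\gamma\ge4$. Then there is no perfect $2$-code on $q$ symbols.
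\end{thm}

If $\ell$ is unrestricted, we still obtain finiteness, as a special case of the next result.

\begin{thm}\label{thm-fin}
Let $P_0\ge2$ be given. There are only finitely many perfect $2$-codes on $q$ symbols such that at most two of the primes dividing $q$ exceed $P_0$. If at most one of these primes exceeds $P_0$, then $q$ and $n$ are bounded by an effectively computable function of $P_0$.
\end{thm}

With one prime exceeding $P_0$, finiteness was proved, ineffectively, in \cite[Theorem 5]{Ben}.

Our next two theorems place no condition on the factorization of $q$. Recall that a code is {\it systematic} if its projection onto some set of $s$ coordinates is a bijection onto $F^s$.

\begin{thm}\label{thm-sys}
Let $q\ge4$ be any integer. There is no perfect $2$-code on $q$ symbols whose cardinality is a rational power of $q$. In particular, there is no systematic one.
\end{thm}

Thus, over an arbitrary alphabet, every systematic perfect $e$-code with $e\ge2$ has the parameters of a Golay code or of a binary repetition code. For codes of unrestricted cardinality we prove the following, where $\rad(N)$ is the product of the primes dividing $N$.

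\begin{thm}\label{thm-abc}
If there is a perfect $2$-code of length $n$ on $q\ge4$ symbols, then there are coprime positive integers $a,b,c$ with
$$
a+b=c\le n,\qquad \rad(abc)\mid 2q\qquad\text{and}\qquad c>\rad(abc)^2 .
$$
\end{thm}

No triple with $c>\rad(abc)^{1.63}$ is known (see \cite{MM}), and Baker's explicit $abc$ conjecture \cite{Bak} implies that $c<\rad(abc)^{7/4}$ always holds \cite{LS}. Baker's conjecture would therefore complete the classification of the parameters of perfect $e$-codes with $e\ge2$. We have not been able to complete it unconditionally. In the course of proving Theorem \ref{thm-abc}, however, we obtain

\begin{thm}\label{thm-small}
There is no perfect $2$-code on $q\ge4$ symbols if $P(q)\le 53$, or if $\rad(2q)\le 10^7$. In particular, there is none with $4\le q\le 5\cdot10^6$.
\end{thm}

The arguments of \cite{Reu} and \cite{Ben} start from the fact that the roots $r_1<r_2$ of the Lloyd polynomial are composed of primes dividing $2q$. Our starting point is that the same is true of $r_2-r_1$. For linear codes, this is a case of Delsarte's theorem \cite{Del} on the weights of two-weight codes. We derive it in general from the denominators of the spectral projections of the Hamming graph; a related integrality condition was used by Bespalov \cite{Bes} for extended $1$-perfect codes with $q\le4$. A perfect $2$-code thus yields a solution of an $S$-unit equation, which brings the computations of von K\"anel and Matschke \cite{vKM} into play. These computations enter the proofs of all our theorems. The code also yields two multiplicatively independent rational numbers close to $1$, where \cite{Ben} works with the single number $r_2/r_1$. This allows us to eliminate the largest prime factor of $q$ before applying bounds for linear forms in logarithms.

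\section{Preliminaries and a third $S$-unit}\label{Sec2}

Let $\C\subseteq F^n$ be a perfect $2$-code, and put
$$
f(n,q)=1+n(q-1)+\binom n2(q-1)^2,
$$
so that $|\C|\,f(n,q)=q^n$. The roots $r_1,r_2$ of the Lloyd polynomial are determined by
\begin{equation}\label{roots}
q(r_1+r_2)=2(q-1)(n-2)+3q\qquad\text{and}\qquad q^2r_1r_2=2f(n,q).
\end{equation}
Apart from its last assertion, the following proposition is classical: it consists of Lloyd's theorem (see \cite{Len}) and the sphere packing condition. One argument gives all three statements.

\begin{prop}\label{prop-key}
The numbers $r_1$ and $r_2$ are distinct integers, say $1\le r_1<r_2\le n$. Moreover,
$$
r_1r_2\mid 2q^{n-2}\qquad\text{and}\qquad r_2(r_2-r_1)\mid 2q^{n-2}.
$$
\end{prop}

\begin{proof}
We work with functions on $F^n$. Let $P_i$ be the operator that averages a function over the $i$th coordinate. The $P_i$ are commuting projections, and each $qP_i$ has an integer matrix. Put
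$$
W=\sum_{i=1}^n(I-P_i)\qquad\text{and}\qquad
E_w=\sum_{\substack{T\subseteq\{1,\dots,n\}\\ |T|=w}}\ \prod_{i\in T}(I-P_i)\prod_{i\notin T}P_i\quad(0\le w\le n).
$$
Then $\sum_wE_w=I$ and $WE_w=E_wW=wE_w$, and each $q^nE_w$ has an integer matrix.

Let $A$ and $A_2$ be the $0$--$1$ matrices of the relations ``distance $1$'' and ``distance $2$''. We have $A=n(q-1)I-qW$ and $A^2=n(q-1)I+(q-2)A+2A_2$. Together with (\ref{roots}), these give
$$
I+A+A_2=\frac{q^2}{2}(W-r_1I)(W-r_2I).
$$
If $\chi$ is the characteristic function of $\C$, then $(I+A+A_2)\chi$ is the constant function $1$, which is annihilated by $E_w$ for $w\ne0$. Hence $E_w\chi=0$ unless $w\in\{0,r_1,r_2\}$.

Choose a word ${\bf z}$ at distance $2$ from a code word, and set $\phi_w=(E_w\chi)({\bf z})\in q^{-n}\Z$. Since $\C$ is perfect, $\chi({\bf z})=(A\chi)({\bf z})=0$ and $(A^2\chi)({\bf z})=2$. For every monic quadratic polynomial $G$, it follows that
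$$
\sum_{w=0}^n G(w)\phi_w=(G(W)\chi)({\bf z})=\frac{2}{q^2}.
$$
In particular, at least three of the $\phi_w$ are nonzero, so that $0,r_1,r_2$ are distinct integers in $[0,n]$. The choices $G(w)=(w-r_1)(w-r_2)$ and $G(w)=w(w-r_1)$ now yield
$$
r_1r_2\cdot q^n\phi_0=r_2(r_2-r_1)\cdot q^n\phi_{r_2}=2q^{n-2}. \qedhere
$$
\end{proof}

For the rest of the paper, $\C$ is a perfect $2$-code on $q\ge4$ symbols. By \cite{Tie}, \cite{ZL} and \cite{BZLF}, $q$ is not a prime power and $q\ge10$. We write
$$
d=r_2-r_1,\qquad g=\gcd(r_1,r_2),\qquad (a,b,c)=\left(\frac dg,\frac{r_1}g,\frac{r_2}g\right),\qquad R=\rad(abc).
$$
Thus $a,b,c$ are pairwise coprime, $a+b=c\le n$, and $R$ is even. As usual, $\nu_p$ denotes the $p$-adic valuation.

From (\ref{roots}) we obtain $q^2(d^2-1)=4(q-1)(n-2)$. As $q^2$ and $q-1$ are coprime and $n\ge5$, there is a positive integer $k$ with
\begin{equation}\label{k}
d^2=k(q-1)+1\qquad\text{and}\qquad 4(n-2)=kq^2.
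\end{equation}
Substituting in (\ref{roots}), we find that
\begin{equation}\label{r}
4r_1=q(d^2-1)-2d+6\qquad\text{and}\qquad 4r_2=q(d^2-1)+2d+6,
\end{equation}
which is a form of an identity of Reuvers \cite{Reu}. In particular,
\begin{equation}\label{clow}
4gc>kq(q-1).
\end{equation}

\begin{lem}\label{lem-el}
The following statements hold.
\begin{enumerate}
\item[(i)] If $d$ is even, then $q\equiv2\pmod4$ and $k\equiv3\pmod 4$. If $d$ is odd, then $4\mid k$.
\item[(ii)] An odd prime dividing $r_1r_2$ divides $q$ and $k+8$. An odd prime dividing $d$ divides $q$ and $k-1$. Consequently $R\mid 2q$ and $R\mid(k+8)(k-1)$, and $R<(k+4)^2$.
\item[(iii)] The integer $g$ has no prime factor other than $2$ and $3$. The numbers
$$
h=\frac{q-6}{g},\qquad j=\frac{5k+1}{g}\qquad\text{and}\qquad m=\frac{q-25k-11}{g^2}
$$
are integers, with $h,j\ge1$, and
\begin{equation}\label{hjm}
a^2=j^2+km,\qquad h=5j+gm,\qquad jh=5a^2+m.
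\end{equation}
If $d$ is even, then $j$ is even. If $q$ is odd, then $m$ is even.
\end{enumerate}
\end{lem}

\begin{proof}
For even $d$, part (i) follows on reducing (\ref{r}) and (\ref{k}) modulo $4$. For odd $d$, use the first equation in (\ref{k}) if $q$ is even, and the second if $q$ is odd. Note that (i) gives $k\ge3$.

By Proposition \ref{prop-key}, an odd prime $p$ dividing $r_1r_2d$ divides $q$, so that $d^2\equiv1-k\pmod p$. If $p\mid r_1r_2$, then $d\equiv\pm3\pmod p$ by (\ref{r}). As $(k+8)(k-1)$ is even and positive, (ii) follows.

By (\ref{r}), $h=qad-2(b+c)$ is an integer. An odd prime factor of $g$ therefore divides both $q$ and $q-6$, and so equals $3$. Next, (\ref{k}) may be written as
$$
d^2=k(q-6)+(5k+1)=(5k+1)^2+k(q-25k-11).
$$
The first expression shows that $j=ad-kh$ is an integer, whence $\gcd(g,k)=1$. The second then shows that $m$ is an integer and that $a^2=j^2+km$. The relation $h=5j+gm$ is immediate, and it gives $jh=5j^2+(5k+1)m=5a^2+m$. If $d$ is even, our formulas for $h$ and $j$ show that both are even. If $q$ is odd, then $g$ is odd and $k$ is even by (i), so that $m$ is even.
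\end{proof}

We next dispose of two degenerate cases. The condition $a=1$ also arises in the dual problem of tight orthogonal arrays of strength $4$, studied by Noda \cite{Noda}.

\begin{lem}\label{lem-a}
We have $m\ne0$ and $2\le a<b<c$. Each of $R$ and $q$ has at least three distinct prime factors. If $q$ is odd, then each of $a,b,c$ has an odd prime factor.
\end{lem}

\begin{proof}
Suppose that $m=0$. Then $d=5k+1\ge16$ and $q=5d+6$, so that $4r_2=d(qd-3)$. An odd prime factor of $qd-3$ divides $r_2$, hence $q$, and so equals $3$. If $3\mid q$, then also $3\mid d$, and $9\nmid qd-3$. Thus $qd-3$ is a power of $2$, or three times one. Since $qd-3>48$, we have $16\mid qd-3$. But then $q$ is odd and $4\mid r_2$, contrary to Proposition \ref{prop-key}.

Suppose that $a=1$. As $m\neq0$, (\ref{hjm}) forces $m<0$, $j\ge2$ and $jh\le4$. The pairs $(j,h)=(2,1)$, $(3,1)$, $(4,1)$, $(2,2)$ lead to $(d,q)=(3,9)$, $(7,13)$, $(19,25)$, $(8,22)$, respectively. In the first three cases $q$ is a prime power. In the last, $r_1=8\cdot43$ and $43\nmid q$. Hence $a\ge2$.

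From (\ref{r}) and $q\ge10$ we have $r_1>d$, that is, $b>a$. So $R$ has at least three prime factors, and $R\mid q$ if $q$ is even. If $q$ is odd, then $a$ is odd and $4\nmid bc$. Each of $a,b,c$ then has an odd prime factor, and these three primes divide $q$.
\end{proof}

\section{An $abc$ triple : the proofs of Theorems \ref{thm-abc} and \ref{thm-small}}\label{Sec3}

In view of (\ref{clow}), a lower bound for $c$ amounts to showing that $g$ is not too large compared with $k$. We do this in two stages.

\subsection{A first lower bound for $c$}

\begin{prop}\label{prop-74}
We have $c>R^{7/4}$.
\end{prop}

\begin{proof}
Assume that $c\le R^{7/4}$, so that (\ref{clow}) gives
\begin{equation}\label{kup}
k<\frac{4gR^{7/4}}{q(q-1)}.
\end{equation}
We first bound $k$. Observe that $m>0$ implies $g<q^{1/2}$.

If $q$ is even, then $q\ge30$ and $R\le q$. Hence $k<1.8g$, and so $j\le9$. If $m<0$, then $k\le j^2-4$ by (\ref{hjm}). If $m>0$, then (\ref{kup}) gives $k<4\cdot\frac{30}{29}R^{1/4}$, whence $k^2<17.2(k+4)$ and $k\le20$.

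If $q$ is odd, then $q\ge105$ and $R\le2q$. Hence $k<4.3g$. If $m<0$, then $m\le-2$, so that $2g^2<25k<108g$. As $g$ is a power of $3$, we get $g\le27$ and $k\le116$. If $m>0$, then (\ref{kup}) gives $k<4\cdot\frac{105}{104}\cdot2^{3/2}R^{1/4}$, whence $k^2<131(k+4)$ and $k\le134$.

Suppose now that $d$ is odd. Whatever the parity of $q$, we have $4\mid k$, $k\le134$ and $k<4.3g$, where $g$ is a power of $3$ dividing $5k+1$. If $g\le3$, this gives $k=4$. If $g=9$, then $k\equiv16\pmod{36}$, so that $k=16$. If $27\mid g$, then $k\equiv16\pmod{108}$. Here $k=124$ would force $g=27$ and violate $k<4.3g$, so that again $k=16$.

Suppose next that $d$ is even. Then $q$ is even, $j\in\{2,4,6,8\}$, $k\le60$ and $k\equiv3\pmod4$. Since $5k+1=jg$ has no prime factor exceeding $3$, we have $k\in\{3,7,19,43,51\}$. The last two values require $m<0$, hence $j=8$ and $m=-1$. They give $a^2=21$ and $a^2=13$, which is absurd.

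We are left with $k\in\{3,4,7,16,19\}$. Since $R$ has at least three prime factors and divides $(k+8)(k-1)$, in fact $k\in\{7,16\}$ and $R=30$. In both cases $q$ is even. For $k=7$ this is Lemma \ref{lem-el}(i). For $k=16$, an odd $q$ would give $b$ and $c$ distinct odd prime factors, both dividing $k+8=24$. Hence $30\mid q$. Finally, (\ref{kup}), $g\le5k+1$ and $30^{7/4}<385$ imply that
$$
q(q-1)<4\cdot\tfrac{36}{7}\cdot385<90\cdot89 .
$$
Thus $q\in\{30,60\}$ and $d^2=k(q-1)+1\in\{204,414,465,945\}$, a contradiction.
\end{proof}

\subsection{Small radicals}

Baker's conjecture has been verified in the following range \cite[Section 1.1.3]{vKM}, through the complete solution of the corresponding $S$-unit equations.

\begin{thm}[von K\"anel and Matschke]\label{thm-vKM}
Let $a,b,c$ be coprime positive integers with $a+b=c>2$. Put $R=\rad(abc)$, and let $\omega$ be the number of prime factors of $R$. If $R\le10^7$ or $P(R)\le53$, then
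$$
c\le\frac65\,R\,\frac{(\log R)^\omega}{\omega!}.
$$
\end{thm}

The right-hand side is less than $R^{7/4}$, as was shown by Laishram and Shorey \cite[proof of Theorem 1]{LS}. We need only $3\le\omega\le16$, where this is easy to check directly. Indeed, $R$ is at least the product $R_\omega$ of the first $\omega$ primes, and on $[R_\omega,\infty)$ the function $(\log x)^\omega x^{-3/4}/\omega!$ is largest at $x=\max\{R_\omega,e^{4\omega/3}\}$, where its value is below $3/4$.

Proposition \ref{prop-74} therefore shows that the triple attached to $\C$ satisfies
\begin{equation}\label{big}
R>10^7\qquad\text{and}\qquad P(R)>53.
\end{equation}
Since $R\mid2q$, this proves Theorem \ref{thm-small}. With Lemma \ref{lem-el}(ii), it also gives
\begin{equation}\label{big2}
q>5\cdot10^6\qquad\text{and}\qquad k>3158.
\end{equation}

\subsection{The proof of Theorem \ref{thm-abc} concluded}

Assume that $c\le R^2$, and define positive integers $t$ and $\sigma$ by
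$$
2q=tR\qquad\text{and}\qquad(k+8)(k-1)=\sigma R.
$$
Since $R/2$ is odd, $t$ and $q$ have the same parity. From (\ref{clow}) and (\ref{big2}),
\begin{equation}\label{two}
k<16.001\,g/t^2\qquad\text{and}\qquad\sigma R<1.003\,k^2.
\end{equation}
If $m<0$, then $q\le25k+11-g^2<401g+11-g^2<10^5$, contrary to (\ref{big2}). So $m\ge1$, and $mg^2<q=tR/2$. Combining this with (\ref{two}) and $R>10^7$, we obtain
\begin{equation}\label{sig}
\sigma mt^3\le128\qquad\text{and}\qquad g>197\,t^2\sqrt\sigma.
\end{equation}
On the other hand, $5k\equiv-1$ and $q\equiv6\pmod g$, so that
\begin{equation}\label{cong}
25\sigma R=(5k+40)(5k-5)\equiv-234\pmod g\qquad\text{and}\qquad tR\equiv12\pmod g.
\end{equation}
In particular, $g$ divides $300\sigma+234t$.

If $t\ge3$, then $\sigma\le4$ and $g\le(600+234t)\sqrt\sigma$, which contradicts (\ref{sig}).

If $t=2$, then $\sigma\le16$ and $R=q\equiv6\pmod g$. Now (\ref{cong}) gives $g\le150\sigma+234<788\sqrt\sigma$, again contradicting (\ref{sig}).

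If $t=1$, then $q$ is odd, so that $m\ge2$ and $\sigma\le64$. Here $g$ is a power of $3$ greater than $1$, whence $k\equiv4\pmod{12}$ and $36\mid\sigma R$. As $R$ is squarefree, $\sigma=6s$ with $1\le s\le10$. By (\ref{sig}), $g>243$, and so $729$ divides $300\sigma+234=18(100s+13)$. This requires $s\equiv59\pmod{81}$, which is impossible. The proof of Theorem \ref{thm-abc} is complete.

\section{$q=2^\alpha\ell^\beta p^\gamma$ : the proof of Theorem \ref{thm-three}}\label{Sec4}

\subsection{Eliminating the largest prime}

In this subsection $q$ is still arbitrary. We put
$$
H=2qd^2\qquad\text{and}\qquad L=\log H.
$$
By (\ref{k}) and (\ref{r}), each of $q^2$, $n$ and $4r_2$ is less than $H$. In particular, $H>4c>4\cdot10^{14}$, and so $L>33$.

\begin{prop}\label{prop-eta}
Let $p=P(q)$ and $E=L/\log p$. There is a positive rational number $\eta$, composed of primes that divide $2q$ and differ from $p$, whose numerator and denominator are at most $H^{2E}$, and which satisfies
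$$
0<|\log\eta|<E\,H^{-1/2}.
$$
\end{prop}

\begin{proof}
Consider the numbers
$$
\xi_1=\frac{4r_1}{qd^2}=\frac{4b}{qga^2}\qquad\text{and}\qquad\xi_2=\frac{4r_2}{qd^2}=\frac{4c}{qga^2}.
$$
By Proposition \ref{prop-key}, they are composed of primes dividing $2q$. Their numerators and denominators are less than $H$. From (\ref{r}),
$$
|\xi_i-1|<\frac1{d^2}+\frac2{qd}.
$$
By (\ref{k}) and (\ref{big2}) we have $d^2>3000q$, whence $d^4>1500H$. Also $(qd)^2>10^6H$. It follows that
\begin{equation}\label{xi}
|\log\xi_i|<\tfrac12H^{-1/2}\qquad(i=1,2).
\end{equation}

We claim that $\xi_1$ and $\xi_2$ are multiplicatively independent. By Lemma \ref{lem-a}, there is a prime $p'$ dividing $a$. It does not divide $bc$, and it divides $q$ by Lemma \ref{lem-el}. Hence
$$
\nu_{p'}(\xi_1)=\nu_{p'}(\xi_2)=\nu_{p'}(4)-\nu_{p'}(qga^2)<0.
$$
A relation $\xi_1^u\xi_2^v=1$ thus forces $v=-u$, and then $(b/c)^u=1$, so that $u=v=0$.

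Now let $e_i=\nu_p(\xi_i)$, so that $|e_i|\le E$. As $p>3$, the prime $p$ does not divide both $r_1$ and $r_2$, and so $e_1$ and $e_2$ are not both zero. By the claim and (\ref{xi}), the number $\eta=\xi_1^{e_2}\xi_2^{-e_1}$ has the required properties.
\end{proof}

\subsection{An upper bound for $L$}

Now let $q=2^\alpha\ell^\beta p^\gamma$ be as in Theorem \ref{thm-three}. By Lemma \ref{lem-a} and (\ref{big}), we have $\ell\in\{3,5,7,11,13\}$ and $p=P(q)>10^7/26$. Hence $E<L/12.8$. The number $\eta$ of Proposition \ref{prop-eta} involves only the primes $2$ and $\ell$, and $0<|\log\eta|<\log2$. After inverting $\eta$ if necessary, we may therefore write
$$
\Lambda=\log\eta=b_2\log\ell-b_1\log2,
$$
where $b_1$ and $b_2$ are positive integers and
\begin{equation}\label{Lam}
|\Lambda|<\frac{L}{12.8}\,e^{-L/2},\qquad b_1\le\frac{2EL}{\log2}<\frac{L^2}{4},\qquad b_2\le\frac{2EL}{\log3}<\frac{L^2}{7}.
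\end{equation}
We use Corollary 2 of \cite{Lau}, with the parameters of that paper chosen as $m=10$, $D=1$, $\log A_1=1$ and $A_2=\ell$.

\begin{thm}[Laurent]
Let $\ell$ be an odd prime and let $b_1,b_2$ be positive integers. With $b'=b_1/\log\ell+b_2$, we have
$$
\log|b_2\log\ell-b_1\log2|\ge-25.2\left(\max\{\log b'+0.38,\,10\}\right)^2\log\ell.
$$
\end{thm}

In our case $b'<0.4L^2$, so that $\log b'+0.38<2\log L$. If $L\ge64000$, we deduce that
$$
\frac L2-\log L<100.8\,(\log13)(\log L)^2<259(\log L)^2,
$$
which is false in this range. Hence $L<64000$, and (\ref{Lam}) gives $b_2<6\cdot10^8$.

\subsection{The proof of Theorem \ref{thm-three} concluded}

The table lists the initial partial quotients $a_i$ of $\theta=\log\ell/\log2$, together with the denominator of the last convergent that they determine.
$$
\begin{array}{c|l|r}
\ell&a_0;\,a_1,a_2,\dots&\text{denominator}\\ \hline
3&1;1,1,2,2,3,1,5,2,23,2,2,1,1,55,1,4,3,1,1,15&6189245291\\
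5&2;3,9,2,2,4,6,2,1,1,3,1,18,1,6,1,2,1,1,4,1,42&24793177656\\
7&2;1,4,5,4,5,4,1,29,1,4,8,1,1,2,1,31&883474189\\
11&3;2,5,1,1,1,25,1,1,2,3,25,3,1,6,7,1,1,1,11&3110508289\\
13&3;1,2,2,1,22,23,1,9,149,1,2,1,9,1,91&32187077533
\end{array}
$$
Write $u_i/v_i$ for the convergents to $\theta$, and choose $i$ with $v_i\le b_2<v_{i+1}$. Since $b_2<6\cdot10^8$, the table shows that $a_{i+1}\le149$. By the best approximation property of convergents,
$$
|b_2\theta-b_1|\ge|v_i\theta-u_i|>\frac1{(a_{i+1}+2)v_i}\ge\frac1{151\,b_2}.
$$
Comparing this with (\ref{Lam}), we find that
$$
e^{L/2}<\frac{151\,L^3}{12.8\cdot7\log2}<3L^3.
$$
This is false for $L>33$, and Theorem \ref{thm-three} follows.

\section{Proof of Theorem \ref{thm-fin}}\label{Sec5}

With Proposition \ref{prop-eta} in hand, we follow the plan of \cite[Section 4]{Ben}: a bound for linear forms in logarithms controls the exponents, and Ridout's theorem does the rest. The first result we need is a special case of \cite[Corollary 2.3]{Mat}.

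\begin{thm}[Matveev]\label{thm-Mat}
Let $p_1<\dots<p_s$ be primes, and let $b_1,\dots,b_s$ be nonzero integers. Put $B=\max_i|b_i|\log p_i/\log p_s$. Then
$$
\log|b_1\log p_1+\dots+b_s\log p_s|>-C(s)\log p_1\cdots\log p_s\,\log(eB),
$$
where $C(s)$ is effectively computable and depends only on $s$.
\end{thm}

The second is the theorem of \cite{Rid}, in the form obtained by dividing the ranges of its exponents $\mu$ and $\nu$ into finitely many short intervals. We use it much as Mahler \cite{Mah} did for the powers of a rational number.

\begin{thm}[Ridout]\label{thm-Rid}
Let $\theta>0$ be algebraic, let $S$ be a finite set of primes, and let $\epsilon>0$. For a positive integer $u$, let $u^*$ be the largest divisor of $u$ having no prime factor in $S$. Then only finitely many pairs of coprime positive integers $u,v$ satisfy
$$
\left|\theta-\frac uv\right|<\frac1{u^*v^*v^{\epsilon}}.
$$
\end{thm}

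Suppose that at most two prime factors of $q$ exceed $P_0$. The case $q\le3$ is covered by \cite{Tie} and \cite{ZL}, so we continue to assume that $q\ge4$. Since $q,n<H$, it suffices to bound $H$. Below, $C_1,C_2,C_3$ are effectively computable positive constants depending only on $P_0$.

Take $\eta$ from Proposition \ref{prop-eta}, and let $\ell$ now denote the largest prime with $\nu_\ell(\eta)\ne0$. Then $\ell<P(q)$, and every other prime occurring in $\eta$ is at most $P_0$. Put $X=L/\log\ell$, so that $X>E>1$. For every prime $p'$ we have
$$
|\nu_{p'}(\eta)|\log p'\le2EL\le2X^2\log\ell.
$$
Theorem \ref{thm-Mat} thus applies to $\log\eta$ with $B\le2X^2$, and gives
$$
\tfrac12X\log\ell-\log X<C_1\log\ell\,\log(2eX^2).
$$
It follows that $X\le C_2$, that is,
\begin{equation}\label{Hl}
H\le\ell^{\,C_2}.
\end{equation}
If at most one prime factor of $q$ exceeds $P_0$, then $\ell\le P_0$, and (\ref{Hl}) proves the effective assertion.

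It remains to bound $\ell$ when $\ell>P_0$. In this case $\ell\,P(q)$ divides $q$, so that $\ell<q^{1/2}<H^{1/4}$. Let $S$ be the set of primes up to $P_0$. Inverting $\eta$ if necessary, we may suppose that $\Delta=\nu_\ell(\eta)$ is positive; note that $\Delta\le2C_2^2$. Dividing the remaining exponents of $\eta$ by $\Delta$ with remainder, we write
$$
\eta=w\,(u/v)^\Delta .
$$
Here $u$ and $v$ are coprime positive integers with $u^*=\ell$ and $v^*=1$, and $w$ is a product of primes of $S$ with exponents in $[0,\Delta)$. The integer $v$ does not exceed the denominator of $\eta$, so that $v\le H^{2C_2}$. The algebraic number $\theta=w^{-1/\Delta}$ lies in a finite set depending only on $P_0$, and
$$
\left|\theta-\frac uv\right|=\theta\,\bigl|\eta^{1/\Delta}-1\bigr|<C_3H^{-1/2}<\frac{C_3}{\ell\,H^{1/4}}.
$$
Set $\epsilon=1/(10C_2)$, so that $v^\epsilon\le H^{1/5}$. If $H>C_3^{20}$, the pair $(u,v)$ satisfies the inequality of Theorem \ref{thm-Rid}. There are therefore only finitely many possibilities for $\ell=u^*$, and (\ref{Hl}) bounds $H$. This proves Theorem \ref{thm-fin}.

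\section{Proof of Theorem \ref{thm-sys}}\label{Sec6}

Suppose that $|\C|$ is a rational power of $q$. As $|\C|=2q^{n-2}/(r_1r_2)$, we have
$$
g^2bc=r_1r_2=2q^\tau
$$
for some rational number $\tau$. By Lemma \ref{lem-a}, (\ref{clow}) and (\ref{big2}),
$$
r_1r_2>\frac{r_2^2}{2}>\frac{k^2q^2(q-1)^2}{32}>2q^4,
$$
so that $\tau>4$.

Let $\ell$ be any prime factor of $a$; there is at least one, by Lemma \ref{lem-a}. Then $\ell\mid q$ and $\ell\nmid bc$, whence
$$
2\nu_\ell(g)=\nu_\ell(2)+\tau\,\nu_\ell(q)>4.
$$
So $\ell^3$ divides $g$, and hence $q-6$. It follows that $\ell\in\{2,3\}$, that $\nu_\ell(q)=1$, and that $\tau=2\nu_\ell(g)-\nu_\ell(2)$.

If $\ell=3$, then $\tau$ is an even integer, and $bc$ is twice a square. Since $3\nmid bc$, we get $bc\equiv2\pmod3$. This is impossible, because $3\mid a$ gives $b\equiv c\pmod 3$.

Therefore $a$ is a power of $2$, the exponent $\tau$ is an odd integer, and $q\equiv6\pmod8$. The odd integer $bc$ is then $q/2$ times the square of a rational number, necessarily one with odd numerator and denominator. Hence $bc\equiv3\pmod4$, so that $a=c-b\equiv2\pmod4$, and $a=2$. Now (\ref{hjm}) reads
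$$
4=j^2+km\qquad\text{and}\qquad jh=20+m.
$$
Since $m\ne0$ and $k>3158$, the first equation forces $m<0$, and the second then gives $j\le19$. But now $k\le j^2-4<361$, contradicting (\ref{big2}). This completes the proof of Theorem \ref{thm-sys}.

\end{document}
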